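\documentclass[a4paper,onecolumn,11pt]{quantumarticle}
\pdfoutput=1
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textit{Proof:} }
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Optimal Function Approximation with a One-Qubit Circuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A one-qubit circuit with a fixed diagonal observable approximates any function of $d$ variables and H\"older smoothness $s$ to uniform error $\eps$ with $O(\eps^{-d/s}/\log(1/\eps))$ gates. Earlier constructions need order $\eps^{-d/s}$ parameters or more and, for $d\ge2$, a growing number of qubits. A matching lower bound holds for any number of qubits. Three further cases are solved: few queries to the input, a finite gate set, and one variable with fixed encoding.
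\end{abstract}

Two questions motivate this paper: how many gates a quantum circuit needs to approximate a smooth function, and whether that number grows when the circuit has only one qubit. Delgado \cite{delgado} expanded the expectation value of a two-qubit circuit as a cubic polynomial and fitted it to quadratic, Gaussian and sigmoid functions. That circuit has a fixed size, so its error cannot be made arbitrarily small.

Repeated encoding of the input removes this limit. One qubit is then universal, with trainable frequencies \cite{perez21} or fixed ones \cite{yu22,perez24}. For error $\eps$ and smoothness $s$, one qubit with $O(\eps^{-1/s})$ gates suffices in one variable \cite{neufeld}. The known rates in $d\ge2$ variables use $O(\log(1/\eps))$ qubits. Neufeld, Schmocker and Tran \cite{neufeld} use $O(\eps^{-(d+1)/s})$ parameters. Yu et al.\ \cite{yu24} store order $\eps^{-d/s}$ Taylor coefficients, exclude a thin part of the domain, and round classically between two circuits. Tang, Zhang and Sun \cite{tang} obtain $L^2$ bounds with a parameter count linear in the number of Fourier terms. Jing et al.\ \cite{jing} implement any trigonometric polynomial of degree $n$ with $O(n)$ queries to the input and $O(n^d)$ rotations, up to a normalization that can grow with $n$. With Jackson's theorem this gives $O(\eps^{-1/s})$ queries and $O(\eps^{-d/s})$ rotations. Gate lower bounds for Lipschitz functions were derived by Zhao et al.\ \cite{zhao} from the pseudo-dimension of circuits \cite{caro}.

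Here the worst-case number of gates is determined up to a constant factor. It is
\begin{equation}\label{rate}
\Theta\!\left(\frac{\eps^{-d/s}}{\log(1/\eps)}\right),
\end{equation}
and one qubit attains it without any growing normalization. Each free angle is made to carry order $\log(1/\eps)$ samples of the function. Such packing is known for neural networks as bit extraction \cite{bartlett,yarotsky,siegel}, and the logarithmic saving recalls Lupanov's theorem for Boolean circuits \cite{lupanov}. The new step is to unpack the samples on a single qubit, which has no workspace, at a constant cost per angle.

Section one defines the circuit and proves the upper and lower bounds in \eqref{rate}. Section two treats three further cases, including a circuit that is optimal in gates and in queries at once. Section three is a summary.

\section{Expectation Value as Smooth Function}
The target function is written as a phase, and the phase is assembled from sums and products of simple pieces.

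\subsection{Quantum Circuit}
Fix $d\ge1$, $s>0$ and the domain $\Omega=[-x_0,x_0]^d$ with $0<x_0<\pi$. Write $s=s_0+s_1$ with $s_0$ an integer and $0<s_1\le1$. The norm $\|f\|_s$ is the largest of the uniform norms of the derivatives of order at most $s_0$ and the $s_1$-H\"older constants of those of order $s_0$. Let $\B^s$ be the set of real functions on $\Omega$ with $\|f\|_s\le1$. The symbol $\|\cdot\|$ denotes the uniform or the operator norm, and $|g|_r=\max_{|\alpha|=r}\|\partial^\alpha g\|$. Periodic means $2\pi$-periodic in each variable. Constants $C,c>0$ depend only on $d,s,x_0$ unless stated otherwise.

Let $X,Y,Z$ be the Pauli matrices, $H$ the Hadamard gate and $R_z(t)=e^{-itZ/2}$. A circuit of \emph{length} $L$ and its output are
\begin{align}
U(x)&=V_L\,R_z(w_Lx_{j_L})\,V_{L-1}\cdots V_1\,R_z(w_1x_{j_1})\,V_0,\label{circuit}\\
\hat f(x)&=\langle0|U(x)^\dagger\,G\,U(x)|0\rangle,\qquad
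G=2Z=\begin{bmatrix}2&0\\0&-2\end{bmatrix}.\label{output}
\end{align}
The gates $V_l\in U(2)$ are trainable and do not depend on $x$. For $d\ge2$ the encoding is fixed: all $w_l=1$. For $d=1$ the $w_l$ are positive integers; Section~\ref{onevar} shows that weights are then necessary for \eqref{rate}.

Since $XR_z(t)X=R_z(-t)$, the inverse of a circuit is a circuit of the same length. For $\kappa\in\Z^d$ and $\beta\in\R$, the gate $R_z(\kappa\cdot x+\beta)$ has length at most $\sum_i|\kappa_i|$ if $d\ge2$, and at most $1$ if $d=1$.

Besides the inequalities of Bernstein and Hoeffding, the proofs use four classical facts.
\begin{itemize}
\item \emph{Extension} \cite[Ch.~VI]{stein}. A function on $\Omega$ has a periodic extension whose norm $\|\cdot\|_s$ is at most $C$ times larger.
\item \emph{Jackson} \cite{nikolskii}. For periodic $F$ and $m\ge1$ there is a trigonometric polynomial $P$ of degree at most $m$ in each variable with $\|F-P\|\le Cm^{-s}\|F\|_s$ and $\|P\|_s\le C\|F\|_s$. In one variable, the best error at degree $m$ is at most $C_km^{-k}\|F^{(k)}\|$ for each $k$.
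\item \emph{Suzuki} \cite{suzuki}. For each $p$ there is a product of at most $C_p$ factors $e^{-ibtS_1}$ or $e^{-ibtS_2}$, with fixed coefficients $b\in[-1,1]$, that lies within $C_p|t|^p$ of $e^{-it(S_1+S_2)}$ for all $|t|\le1$ and all Hermitian $S_1,S_2$ of norm at most $1$.
\item \emph{Warren} \cite{warren}. If $M\ge\nu$, then $M$ real polynomials of degree at most $\Delta$ in $\nu$ variables take at most $(4e\Delta M/\nu)^\nu$ sign patterns in $\{\pm1\}^M$.
\end{itemize}

\subsection{Sums and Products}
The first lemma is the known theorem of quantum signal processing in one variable \cite{yu22,wang}.

\begin{lemma}\label{qsp}
Let $v$ be a real trigonometric polynomial of degree at most $m$ with $\|v\|\le1$. There is $W(t)=V_mR_z(t)\cdots V_1R_z(t)V_0$ with $\langle0|W^\dagger ZW|0\rangle=v(t)$.
\end{lemma}
\pf By the Fej\'er--Riesz theorem there is a $\mathbb C^2$-valued polynomial $p(z)=\sum_{k=0}^mp_kz^k$ whose components have squared moduli $(1\pm v(t))/2$ at $z=e^{it}$. It has unit norm on the circle, so $p_0\perp p_m$ if $m\ge1$. Choose a unitary $V_m$ with $V_m^\dagger p_0\in\mathbb C|0\rangle$ and $V_m^\dagger p_m\in\mathbb C|1\rangle$. Then $\mathrm{diag}(1,z^{-1})V_m^\dagger p(z)$ has degree at most $m-1$ and unit norm on the circle. By induction, $p(e^{it})=W(t)|0\rangle$ up to a phase.\done
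\medskip

Two costs are attached to periodic real functions, with all errors uniform in $x$.
\begin{itemize}
\item $\Lambda(h,\delta)$ is the least $\ell$ such that, for every $\eta\in[-1,1]$, some circuit of length at most $\ell$ is within $\delta$ of $e^{-i\eta h(x)Z}$. A constant $h$ has $\Lambda(h,0)=0$.
\item For $\|v\|\le1$, $\E(v,\delta)$ is the least length of a circuit $W$ with $\langle0|W^\dagger ZW|0\rangle$ within $\delta$ of $v$.
\end{itemize}

\begin{lemma}\label{rules}
If $\|v\|\le1$, then for every $p$,
\begin{align}
\Lambda(h+h',\delta+\delta')&\le\Lambda(h,\delta)+\Lambda(h',\delta'),\label{sum}\\
\E(\cos2h,2\delta)&\le\Lambda(h,\delta),\label{cos}\\
\Lambda\big(vh,\,C_p(\delta+\|h\|^p)\big)&\le C_p\big(\Lambda(h,\delta)+\E(v,\delta)\big)\qquad\text{if }\|h\|\le1.\label{prod}
\end{align}
\end{lemma}
\pf
\begin{enumerate}
\item Concatenating circuits gives \eqref{sum}.
\item The state $He^{-ihZ}H|0\rangle$ has $\langle Z\rangle=\cos2h$, which gives \eqref{cos}.
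\item Let $W$ attain $\E(v,\delta)$, and put $\tilde v=\langle0|W^\dagger ZW|0\rangle$, $S_1=W^\dagger ZW/2$ and $S_2=ZS_1Z$. The matrix $S_1$ is traceless, and conjugation by $Z$ negates its off-diagonal entries. Hence $S_1+S_2=\tilde vZ$. Apply Suzuki's formula at each $x$ with $t=\eta h(x)$. Every factor equals $W^\dagger e^{-i(b\eta/2)hZ}W$ or its conjugate by $Z$, so it is within $\delta$ of a circuit of length at most $\Lambda(h,\delta)+2\E(v,\delta)$. Replacing $\tilde v$ by $v$ in the exponent adds at most $\delta$. This gives \eqref{prod} after enlarging $C_p$.\done
\end{enumerate}

Below, all functions depend on a large integer $n$. The notation $\Lambda(h)\preceq\ell$ means that for every $A>0$,
\[
\Lambda(h,C_An^{-A})\le C_A\,\ell,
\]
where $C_A$ is independent of $n$, of the target function and of all summation indices. The notation $\E(v)\preceq\ell$ is defined in the same way. Lemma~\ref{rules}, with $p\ge A/c$ in \eqref{prod}, gives three rules.
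\begin{itemize}
\item[(S)] If $\Lambda(h_i)\preceq\ell$ for $1\le i\le m$, and $m\le n^C$, then $\Lambda(\sum_ih_i)\preceq m\ell$.
\item[(C)] If $\Lambda(h)\preceq\ell$, then $\E(\cos2h)\preceq\ell$.
\item[(P)] If $\|h\|\le n^{-c}$, $\Lambda(h)\preceq\ell$ and $\E(v)\preceq\ell$, then $\Lambda(vh)\preceq\ell$. Thus a constant of size at most $n^{-c}$, times a bounded number of factors with $\E\preceq\ell$, has $\Lambda\preceq\ell$.
\end{itemize}
A fourth rule supplies smooth factors. Let $v$ be periodic in one variable, with $\|v\|\le1$ and $\|v^{(k)}\|\le C_kq^k$ for all $k$, where $q\ge n^c$ is an integer. By Jackson's theorem and a rescaling, $v$ is within $C'_kq^{-k}$ of a trigonometric polynomial of degree $q^2$ bounded by $1$. Lemma~\ref{qsp} then gives the following.
\begin{itemize}
\item[(J)] For an integer $R\ge1$, $\E(v(Rx_i))\preceq q^2R$ if $d\ge2$, and $\E(v(Rx))\preceq q^2$ if $d=1$.
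\end{itemize}

\subsection{Packed Samples}
Fix a power of two $r\ge2s+1$. Take a smooth $\omega$ supported in $(-1,1)$ with $\sum_{j\in\Z}\omega(y-j)=1$. Let $l_0,\dots,l_{r-1}$ be the Lagrange polynomials of the nodes $0,\dots,r-1$, and set
\[
\psi(y)=\sum_{i=0}^{r-1}\omega(y+i)\,l_i(y+i),\qquad\mu=\max(1,\|\psi\|).
\]
Then $\psi$ is smooth and supported in $(-r,r)$. For a polynomial $p$ of degree less than $r$,
\[
\sum_{m\in\Z}p(m)\psi(y-m)=\sum_{j\in\Z}\omega(y-j)\sum_ip(j+i)\,l_i(y-j)=p(y).
\]
For $n\ge2r$ and $m\in\Z_n^d$, put $z_m=2\pi m/n$ and
\[
\psi_m(x)=\prod_{i=1}^d\sum_{l\in\Z}\psi\Big(\frac{nx_i}{2\pi}-m_i-ln\Big),\qquad
Q_nF=\sum_mF(z_m)\psi_m.
\]
At most $(2r)^d$ of the supports of the $\psi_m$ contain a given point. Viewed on $\R^d$, the operator $Q_n$ is local and reproduces polynomials of degree less than $r$. Subtracting the Taylor polynomial at $x$ therefore gives
\begin{equation}\label{quasi}
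\|F-Q_nF\|\le Cn^{-s}\|F\|_s,\quad
|Q_nF|_r\le Cn^{r-s}\|F\|_s,\quad
\|g-Q_ng\|\le Cn^{-r}|g|_r.
\end{equation}

The next lemma is the main step. It stores $n^d$ samples, to constant relative precision, in a circuit of length $O(n^d/\log n)$.

\begin{lemma}\label{pack}
There is a constant $C_1$ with the following property. Let $D\ge2$ be an integer and let $n$ be a power of two, large enough in terms of $d,s,D$. For all $0<\delta\le n^{-s/2}$ and $c_m\in[-1,1]$, $m\in\Z_n^d$, there is a smooth periodic $g$ with
\begin{equation}\label{packeq}
\Big\|g-\delta\sum_mc_m\psi_m\Big\|\le\frac{C_1\delta}{D},\qquad
|g|_r\le C_1\delta n^r,\qquad
\Lambda(g)\preceq\frac{n^d}{\log n}.
\end{equation}
Only the constants in the last bound depend on $D$.
\end{lemma}
\pf
\begin{enumerate}
\item \emph{Group the samples.} Let $q$ be the largest power of two with $q^4\le n$, and put $R=n/q\ge q^3$. Let $B$ be the largest power of two with $\Gamma:=D^B\le q^{1/4}$. Then
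\[
\frac{\log q}{8\log D}\le B\le\log_2q,
\]
and $16rB$ divides $q$ for large $n$. Let $\mathcal U$ be the set of $u\in\{0,\dots,q-1\}^d$ whose first coordinate has residue less than $4r$ modulo $4rB$. It has $q^d/B$ elements. With $e_1=(1,0,\dots,0)$, each $m\in\Z_n^d$ has a unique form
\begin{equation}\label{index}
m=u+4rb\,e_1+qk,\qquad u\in\mathcal U,\quad0\le b<B,\quad k\in\Z_R^d.
\end{equation}
Fix $u$. A function $g_u$ is built for it below, and $g=\sum_ug_u$.

\item \emph{Put $B$ samples in one angle.} For each $k$ and $b$, with $m$ as in \eqref{index}, choose $i_b\in\{0,\dots,D-1\}$ such that $\arccos c_m$ lies in $[2\pi i_b/D,\,2\pi(i_b+1)/D)$. Set $\xi_k=2\pi\sum_{b<B}i_bD^{-b-1}\in[0,2\pi)$. Modulo $2\pi$, the number $D^b\xi_k$ lies in the same interval as $\arccos c_m$. So for either sign $\sigma_k=\pm1$,
\begin{equation}\label{digit}
|\cos(D^b\sigma_k\xi_k)-c_m|\le2\pi/D.
\end{equation}

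\item \emph{Interpolate the angles.} The normalized Fej\'er kernel
\[
K(t)=\frac1R\sum_{|\nu|<R}\Big(1-\frac{|\nu|}R\Big)e^{i\nu t}
\]
is nonnegative, equals $1$ at $0$, and vanishes at the other points $2\pi l/R$, $l\in\Z_R$. Its translates by these $R$ points sum to $1$. Put $y_k=z_{u+qk}=z_u+2\pi k/R$ and
\begin{equation}\label{phi}
\varphi(x)=\sum_k\sigma_k\xi_k\prod_{i=1}^dK(x_i-y_{k,i}).
\end{equation}
The signs are chosen in step 5. For any signs, $\varphi(y_k)=\sigma_k\xi_k$ and $\|\varphi\|\le2\pi$. Bernstein's inequality gives $\|\partial^\alpha\varphi\|\le2\pi R^{|\alpha|}$.

\item \emph{Unpack.} Take a smooth $\chi:\R\to[0,1]$ supported in $(-2r,2r)$ and equal to $1$ on $[-r,r]$. Define
\[
a(x_1)=\sum_{b<B}\sum_{l\in\Z}D^b\,\chi\Big(\frac{nx_1}{2\pi}-u_1-4rb-ql\Big),\qquad
\Psi=\sum_{b,k}\psi_m.
\]
The terms of $a$ have disjoint supports. So $0\le a\le\Gamma$, and $a=D^b$ on the support of $\psi_m$. Set
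\begin{equation}\label{gu}
g_u=\delta\,\Psi\cos(a\varphi)=\delta\sum_{b,k}\psi_m\cos(D^b\varphi).
\end{equation}
On the support of $\psi_m$, each coordinate of $x$ is within $8\pi rB/n$ of that of $y_k$. There, for large $n$,
\[
|D^b\varphi(x)-D^b\sigma_k\xi_k|\le C\,\Gamma RB/n=C\,\Gamma B/q\le1/D.
\]
With \eqref{digit} and the bounded overlap of the $\psi_m$, this proves the first bound in \eqref{packeq}. For $\alpha\ne0$ and large $n$, $\|\partial^\alpha(D^b\varphi)\|\le2\pi\Gamma R^{|\alpha|}\le n^{|\alpha|}$. The chain and product rules then give the second bound, with a constant independent of $D$.

\item \emph{Split the phase into small pieces.} Rule (P) does not apply to $\Gamma\varphi$, which is large. For $0\le j<q$, let $K_j$ be the part of $K$ with frequencies $jR/q\le|\nu|<(j+1)R/q$. Let $\varphi_j$ be \eqref{phi} with $K_j$ in place of $K$ in the factor $i=1$. Then $\varphi=\sum_j\varphi_j$.

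The nonnegative and the negative frequencies of $K_j$ form two sets. Each has at most $R/q$ elements, distinct modulo $R$, with coefficients at most $1/R$. The discrete Parseval identity, applied to each set, gives
\[
\sum_{l\in\Z_R}K_j(t-2\pi l/R)^2\le4/q.
\]
The same sum for $K$ is at most $1$. Hence, for fixed $x$, the coefficients of the $\sigma_k$ in $\varphi_j(x)$ have squares summing to at most $16\pi^2/q$. For independent uniform signs, Hoeffding's inequality gives
\[
\Pr\big[\,|\varphi_j(x)|>q^{-9/20}\big]\le2\exp\big(-q^{1/10}/(32\pi^2)\big).
\]
Take a grid of spacing at most $1/(dR)$ with at most $(7dR)^d$ points. By Bernstein's inequality, $\|\varphi_j\|$ is at most twice the maximum of $|\varphi_j|$ on this grid. Since $q>n^{1/4}/2$, a union bound over $j$ and the grid shows that, for large $n$, some choice of signs satisfies
\begin{equation}\label{small}
h_j:=\Gamma\varphi_j/2,\qquad\|h_j\|\le\tau:=q^{-1/5}\quad\text{for all }j.
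\end{equation}
Fix these signs.

\item \emph{Cost of one piece.} Let $d\ge2$ and $x'=(x_1,\dots,x_{d-1})$. As in \cite{jing}, expand in all variables but one: $h_j=\sum_\kappa e^{i\kappa\cdot x'}p_\kappa(x_d)$. There are at most $(2R)^{d-1}/q$ frequencies $\kappa$, all with $|\kappa_i|<R$. Each $p_\kappa$ has degree less than $R$, and $\|p_\kappa\|\le\tau$ because it is a Fourier coefficient of $h_j$ in $x'$. Taking real parts writes $h_j$ as a sum of at most $CR^{d-1}/q$ terms
\[
\tau\,\cos(\kappa\cdot x'+\beta)\,v(x_d),
\]
where $v$ is a real trigonometric polynomial of degree less than $R$ with $\|v\|\le1$. The cosine is the value of $\langle Z\rangle$ for $HR_z(\kappa\cdot x'+\beta)H$, which has length at most $dR$. Lemma~\ref{qsp} gives $\E(v,0)\le R$. By (P), each term has $\Lambda\preceq R$.

If $d=1$, then $h_j$ is a sum of at most $2R/q$ terms $\tau'\cos(\kappa x+\beta)$ with $|\tau'|\le\tau$, and each has $\Lambda\preceq1$. In both cases, (S) gives
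\begin{equation}\label{piece}
\Lambda(h_j)\preceq R^d/q.
\end{equation}

\item \emph{Total cost.} The function $\Psi$ factors as $\prod_i\Psi_i(x_i)$, where each $\Psi_i$ is a sum of rescaled translates of $\psi$ with disjoint supports. Each of $a/\Gamma$ and $\Psi_i/\mu$ is bounded by $1$ and is a periodic function of one variable $Rx_i$. Its $k$th derivative in that variable is at most $C_kq^k$. By (J) and $q^3\le R$, each has $\E\preceq R^d/q$.

Now (P), \eqref{small} and \eqref{piece} give $\Lambda((a/\Gamma)h_j)\preceq R^d/q$. Summing over the $q$ values of $j$ gives $\Lambda(a\varphi/2)\preceq R^d$, and (C) gives $\E(\cos(a\varphi))\preceq R^d$. By \eqref{gu}, $g_u$ is the constant $\mu^d\delta\le n^{-s/3}$ times $d+1$ factors with $\E\preceq R^d$. So $\Lambda(g_u)\preceq R^d$ by (P). Summing over $u$,
\[
\Lambda(g)\preceq\frac{q^d}{B}\,R^d=\frac{n^d}{B}.
\]
The lower bound on $B$ in step 1 completes the proof.\done
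\end{enumerate}

\subsection{Smooth Function}
Lemma~\ref{pack} has only constant relative precision. The remaining error is corrected on successively finer grids, as in the multiscale constructions for neural networks \cite{siegel}.

\begin{theorem}\label{upper}
Let $d\ge1$, $s>0$ and $0<\eps<1/2$. For every $f\in\B^s$ there is a one-qubit circuit \eqref{circuit} whose output \eqref{output} satisfies
\[
\sup_{x\in\Omega}|f(x)-\hat f(x)|\le\eps,\qquad L\le C\,\frac{\eps^{-d/s}}{\log(1/\eps)}.
\]
\end{theorem}
\pf
\begin{enumerate}
\item \emph{Pass to a phase.} Let $F$ be a periodic extension of $\frac12\arccos(f/2)$ with $\|F\|_s\le C$. If a circuit is within $\eps/4$ of $e^{-iFZ}$, placing it between two Hadamard gates gives an output within $\eps$ of $2\cos2F=f$ on $\Omega$. It remains to bound $\Lambda(F,\eps/4)$.

\item \emph{Choose the scales.} Enlarge $C_1\ge1$ so that it also bounds the constants $C\|F\|_s$ and $C$ in \eqref{quasi}. Fix a power of two $\lambda\ge6C_1^2$, the number $C_2=3C_1\lambda^s$ and an integer $D\ge C_2$. For a large integer $t$ put
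\[
n_j=\lambda^{t+j},\qquad\delta_j=C_2n_j^{-s},\qquad N=n_{4t}=n_0^5.
\]

\item \emph{Correct the residuals.} Let $g_0=Q_{n_0}F$ and $\rho_j=F-\sum_{i<j}g_i$. Functions $g_1,\dots,g_{4t}$ are chosen so that, for $1\le j\le4t+1$,
\begin{equation}\label{induct}
\|\rho_j\|\le\delta_j,\qquad|g_i|_r\le C_1\delta_in_i^r\quad(0\le i<j).
\end{equation}
For $j=1$ this follows from \eqref{quasi}. Suppose it holds for $j$. Let $g_j$ be given by Lemma~\ref{pack} with $n=n_j$, $\delta=\delta_j$ and $c_m=\rho_j(z_m)/\delta_j$; the hypotheses hold for large $t$. The bound on $|g_j|_r$ is part of the lemma. With $Q=Q_{n_j}$,
\[
\rho_{j+1}=(F-QF)-\sum_{i<j}(g_i-Qg_i)+(Q\rho_j-g_j).
\]
By \eqref{quasi}, \eqref{packeq} and \eqref{induct},
\[
\|\rho_{j+1}\|\le\delta_j\Big(\frac{C_1}{C_2}+C_1^2\sum_{l\ge1}\lambda^{-l(r-s)}+\frac{C_1}{D}\Big).
\]
Since $r-s\ge s+1$, the series is at most $2\lambda^{-s-1}$. Each of the three terms in the bracket is then at most $\lambda^{-s}/3$, so $\|\rho_{j+1}\|\le\delta_{j+1}$.

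\item \emph{Cost of the first scale.} Take $n=n_0$ and split every term of $g_0=\sum_mF(z_m)\psi_m$ into $n$ equal parts. Each of the $n^{d+1}$ parts is a constant of size at most $C/n$ times $d$ factors covered by (J) with $q=n$ and $R=1$. By (P) and (S), $\Lambda(g_0)\preceq n^{d+3}$.

\item \emph{Add the scales.} Use $A=5s$ for every $g_j$ and apply \eqref{sum}. The total error is at most
\[
\|\rho_{4t+1}\|+C\sum_{j=0}^{4t}n_j^{-5s}\le CN^{-s},
\]
and the total length is at most
\[
CN^{(d+3)/5}+C\sum_{j=1}^{4t}\frac{n_j^d}{\log n_j}\le C\,\frac{N^d}{\log N},
\]
because $(d+3)/5<d$. Take the least admissible $t$ for which the error bound is at most $\eps/4$. Consecutive values of $N$ differ by the factor $\lambda^5$, so $N$ is of order $\eps^{-1/s}$.\done
\end{enumerate}

In this construction the order and the weights of the encoding gates are determined by $d,s,x_0,\eps$. Only the gates $V_l$ depend on $f$.

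\subsection{Lower Bound}
More qubits, trainable frequencies and a trainable observable do not improve Theorem~\ref{upper}. A \emph{general circuit of size $L$} starts from $|0\cdots0\rangle$ on any number of qubits and applies at most $L$ gates. Each gate is one of the following:
\begin{itemize}
\item an arbitrary two-qubit unitary independent of $x$;
\item a rotation $R_z(w\cdot x)$ with arbitrary $w\in\R^d$;
\item a member of a fixed finite list of $x$-dependent two-qubit gates.
\end{itemize}
Its observable is a sum of at most $L$ Hermitian two-qubit terms of arbitrary norm. The layout, gates and observable may all depend on $f$. This class contains \eqref{circuit} and the circuit of \cite{delgado}. The proof follows the sign-counting method of \cite{caro,zhao}, with the frequencies and the observable included among the variables.

\begin{theorem}\label{lower}
Let $\eps$ be sufficiently small, and suppose that every $f\in\B^s$ is within $\eps$ on $\Omega$ of the output of a general circuit of size $L$. Then
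\[
L\ge c\,\frac{\eps^{-d/s}}{\log(1/\eps)},
\]
where $c$ may also depend on the length of the list. If the circuits use $x$ only through at most $L'$ gates $R_z(x_j)$, then $L'\ge c\,\eps^{-1/s}$.
\end{theorem}
\pf
\begin{enumerate}
\item Take a smooth $\vartheta$ supported in $(-\frac12,\frac12)^d$ with $\vartheta(0)=1$. For a small constant $c_0$, every integer $m\ge1$ and all signs $\sigma_k$, $k\in\{0,\dots,m-1\}^d$, the function
\[
f_\sigma(x)=c_0m^{-s}\sum_k\sigma_k\,\vartheta(mx/x_0-k)
\]
belongs to $\B^s$. Let $m$ be the largest integer with $c_0m^{-s}>\eps$, and put $M=m^d$, which is of order $\eps^{-d/s}$. The circuit outputs must realize all $2^M$ sign patterns at the points $x_0k/m$.

\item The gates and the observable touch at most $4L$ qubits. Up to relabeling, there are at most $(CL)^{4L}$ layouts. Fix one. At $x=x_0k/m$, the diagonal entries of $R_z(w\cdot x)$ are $\prod_i\zeta_i^{k_i}$ and its conjugate, where $\zeta_i=\exp(\mathrm iw_ix_0/2m)$. Gates from the list are constant matrices at that point. So each of the $M$ outputs is a real polynomial of degree at most $\Delta=2dmL+1$ in $\nu=(48+2d)L$ variables. These are the real parameters of the gate matrices, of the $\zeta_i$ and of the observable.

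\item If $\nu>M$, then $L\ge cM$. Otherwise Warren's bound gives $2^M\le(CL)^{4L}(4e\Delta M)^\nu$, with $L\le M$ and $\Delta\le CM^2$. Hence $M\le CL\log M$, which proves the first claim.

\item For the second claim take $\sigma_k=(-1)^{k_1}$. On the $x_1$-axis the output is a nonzero trigonometric polynomial of degree at most $L'$. It has at least $m-1$ zeros within one period, so $m-1\le2L'$.\done
\end{enumerate}

\section{Three Cases}
The same arguments give the optimal cost under three other restrictions.

\subsection{Few queries}
On one qubit, about half of the gates in \eqref{circuit} query the input. With logarithmically many qubits, both bounds of Theorem~\ref{lower} are attained by the same circuit. It matches the query count obtained from \cite{jing}, with fewer gates and a bounded observable.

\begin{theorem}\label{queries}
Let $d\ge2$ and $0<\eps<1/2$. Every $f\in\B^s$ is approximated within $\eps$ on $\Omega$ by a circuit with $O(\log(1/\eps))$ qubits and $O(\eps^{-d/s}/\log(1/\eps))$ one- and two-qubit gates. The input enters only through $O(\eps^{-1/s})$ gates $R_z(x_j)$. The observable is $\gamma Z$ on one qubit, where $\gamma$ depends only on $d,s,x_0$.
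\end{theorem}
\pf
\begin{enumerate}
\item \emph{Read the input.} Let $N$ be a large power of two, and apply phase estimation \cite{cleve} to each coordinate. In a register of $\log_2N$ qubits, prepare the state proportional to $\sum_{l<N/2}e^{ilx_i}|l\rangle$ with fewer than $N/2$ queries. Then apply the inverse Fourier transform. The $d$ registers hold the grid point $z\in(2\pi/N)\Z_N^d$ with probability $\prod_ip(x_i-z_i)$, where
\[
p(y)=\frac1N\sum_{|\nu|<N/2}\Big(1-\frac{2|\nu|}N\Big)e^{i\nu y}.
\]

\item \emph{Remove the bias.} Let $T$ be a trigonometric polynomial of degree at most $N/8$ in each variable. No aliasing occurs, so the mean of $T(z)$ is $(\mathcal M_1\cdots\mathcal M_dT)(x)$, where $\mathcal M_i$ is the Fourier multiplier $1-2|\nu_i|/N$. On these polynomials $I-\mathcal M_i=(I-\Phi_i)/4$, where $\Phi_i$ is the Fej\'er mean with multiplier $1-8|\nu_i|/N$. Since $\Phi_i$ does not increase $\|\cdot\|_s$, the Neumann series shows that $\mathcal M_i^{-1}$ has norm at most $2$.

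Let $P$ be the Jackson polynomial of degree $N/8$ for a periodic extension of $f$, and set $T=(\mathcal M_1\cdots\mathcal M_d)^{-1}P$. The mean of $T(z)$ is within $CN^{-s}$ of $f(x)$, and $\|T\|_s\le\gamma/2$ for a constant $\gamma$. Put $F=\frac12\arccos(T/\gamma)$, so that $\|F\|_s\le C$ independently of $N$. It suffices to apply $e^{-iF(z)Z}$, with error $CN^{-s}$, to one further qubit between two Hadamard gates.

\item \emph{Change the costs.} Redefine $\Lambda$ and $\E$ for functions of $z$, using circuits that are block diagonal in the registers. Length now counts the gates that touch a register; consecutive gates on the further qubit alone are merged. Lemma~\ref{rules} and rules (S), (C), (P) hold with the same proofs. A phase that depends on $l$ register bits is applied exactly by a multiplexed rotation with $O(2^l)$ gates \cite{shende}. By \eqref{cos}, every function of one coordinate bounded by $1$ has $\E\preceq N$. This replaces (J).

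\item \emph{Repeat Lemma~\ref{pack} for $n\le N$.} Replace \eqref{phi} by the step function equal to $\sigma_k\xi_k$ on the cube $y_k+[-\pi/R,\pi/R)^d$. This cube contains the supports of the corresponding $\psi_m$, because $16rB\le q$. So $\cos(a\varphi)$ is constant on each support, and the first two bounds of \eqref{packeq} still hold.

After a constant is added to each register modulo $N$, the index $k$ consists of the leading $\log_2R$ bits of each register. The addition and its inverse take $O(\log^2N)$ gates \cite{draper}. Write $k=(k',k'')$, where $k'$ has $\log_2q$ bits, and expand in Walsh functions:
\[
\varphi=\sum_{j\in\{0,1\}^{\log_2q}}\varphi_j,\qquad
\varphi_j=(-1)^{j\cdot k'}\,\frac1q\sum_{l}(-1)^{j\cdot l}\sigma_{(l,k'')}\xi_{(l,k'')}.
\]
The coefficients of the signs have squares summing to at most $4\pi^2/q$. Hoeffding's inequality and a union bound over the $R^d$ pairs $(j,k'')$ again give \eqref{small}. The phase $h_j$ is a multiplexed rotation on $k''$, conjugated by CNOT gates from the bits of $k'$ selected by $j$. Hence $\Lambda(h_j)\preceq R^d/q+N$. Step 7 of the lemma now gives
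\[
\Lambda(g)\preceq\frac{q^d}B\,(R^d+qN)\le\frac{n^d}B+N^{1+(d+1)/4}.
\]

\item \emph{Repeat Theorem~\ref{upper}}, with $N=\lambda^{5t}$ as there. The first scale costs $O(n_0^{d+1}N)=O(N^{1+(d+1)/5})$. There are $O(\log N)$ other scales, and $1+(d+1)/4<d$ for $d\ge2$. The total is $O(N^d/\log N)$ gates with error $O(N^{-s})$. Take $N$ of order $\eps^{-1/s}$.\done
\end{enumerate}

\subsection{Finite gate set}
Without continuous parameters, exactly one logarithmic factor is lost.

\begin{corollary}
Let $d\ge2$. Consider one-qubit circuits with observable $2Z$, made of the gates $R_z(x_j)$ and the six gates $(I\pm2iX)/\sqrt5$, $(I\pm2iY)/\sqrt5$, $(I\pm2iZ)/\sqrt5$. The worst-case number of gates needed to approximate $f\in\B^s$ within $\eps$ is $\Theta(\eps^{-d/s})$.
\end{corollary}
\pf Every element of $SU(2)$ is within $\delta$ of a word of length $O(\log(1/\delta))$ in the six gates \cite{harrow}. Apply Theorem~\ref{upper} with error $\eps/2$. Replace each $V_l$, up to a phase, by such a word with $\delta=\eps/(8(L+1))$. The output changes by at most $\eps/2$, and the number of gates is $O(L\log(1/\eps))$. Conversely, there are at most $(d+7)^L$ words of length at most $L$. They must realize the $2^M$ sign patterns in the proof of Theorem~\ref{lower}, so $L\ge cM$.\done

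\subsection{One variable}\label{onevar}
For $d=1$ and all weights equal to $1$, the optimal length is $\Theta(\eps^{-1/s})$. The upper bound is known \cite{neufeld}; it follows from Lemma~\ref{qsp} and Jackson's theorem. The lower bound is the second claim of Theorem~\ref{lower}. Theorems~\ref{upper} and~\ref{lower} show that integer weights lower the length to $\Theta(\eps^{-1/s}/\log(1/\eps))$, and that trainable real weights give nothing more.

The circuit of \cite{delgado} has two encoding gates of weight $1$. Its output is a trigonometric polynomial of degree at most two, so it stays at a positive distance from each of $x^2$, $e^{-x^2}$ and $\tanh x$ on $[-1.5,1.5]$. These three functions lie in a multiple of $\B^s$ for every $s$. Their error therefore decays faster than any power of $L$, as the known univariate bound already shows. The improvement proved here concerns the worst case over a class of finite smoothness.

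\section{Summary}
Uniform approximation of $s$-H\"older functions of $d$ variables requires $\Theta(\eps^{-d/s}/\log(1/\eps))$ gates in the worst case. One qubit with the observable $2Z$ attains this number, with fixed encoding gates when $d\ge2$. For $d\ge2$, logarithmically many qubits attain it together with the optimal $\Theta(\eps^{-1/s})$ queries, and a finite gate set on one qubit needs $\Theta(\eps^{-d/s})$ gates.

The results are asymptotic in $\eps$ for fixed $d$ and $s$, and the constants in the proofs are very large. They concern the existence of parameters and make no claim about training. The parameters depend discontinuously on $f$. This is unavoidable, since any continuous selection needs order $\eps^{-d/s}$ parameters \cite{devore}.

\begin{thebibliography}{99}
\bibitem{delgado} A. Delgado, Function approximation with quantum circuit, arXiv:1804.00557 (2018).
\bibitem{perez21} A. P\'erez-Salinas, D. L\'opez-N\'u\~nez, A. Garc\'ia-S\'aez, P. Forn-D\'iaz, J. I. Latorre, One qubit as a universal approximant, Phys. Rev. A 104, 012405 (2021).
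\bibitem{yu22} Z. Yu, H. Yao, M. Li, X. Wang, Power and limitations of single-qubit native quantum neural networks, NeurIPS 35 (2022).
\bibitem{perez24} A. P\'erez-Salinas, M. Yaghubi Rad, A. Barthe, V. Dunjko, Universal approximation of continuous functions with minimal quantum circuits, arXiv:2411.19152 (2024).
\bibitem{neufeld} A. Neufeld, P. Schmocker, V. K. Tran, Approximation rates of quantum neural networks for periodic functions via Jackson's inequality, arXiv:2511.16149 (2025).
\bibitem{yu24} Z. Yu, Q. Chen, Y. Jiao, Y. Li, X. Lu, X. Wang, J. Z. Yang, Non-asymptotic approximation error bounds of parameterized quantum circuits, NeurIPS 37 (2024), arXiv:2310.07528.
\bibitem{tang} J. Tang, J. Zhang, X. Sun, SAQNN: Spectral adaptive quantum neural network as a universal approximator, arXiv:2602.09718 (2026).
\bibitem{jing} M. Jing, X. Wang, Z. Yu, L. Zhang, Multivariate quantum signal processing with optimal query complexity, arXiv:2610.03393 (2026).
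\bibitem{zhao} H. Zhao, L. Lewis, I. Kannan, Y. Quek, H.-Y. Huang, M. C. Caro, Learning quantum states and unitaries of bounded gate complexity, arXiv:2310.19882 (2023).
\bibitem{caro} M. C. Caro, I. Datta, Pseudo-dimension of quantum circuits, arXiv:2002.01490 (2020).
\bibitem{bartlett} P. L. Bartlett, V. Maiorov, R. Meir, Almost linear VC-dimension bounds for piecewise polynomial networks, Neural Computation 10, 2159 (1998).
\bibitem{yarotsky} D. Yarotsky, A. Zhevnerchuk, The phase diagram of approximation rates for deep neural networks, NeurIPS 33 (2020).
\bibitem{siegel} J. W. Siegel, Optimal approximation rates for deep ReLU neural networks on Sobolev and Besov spaces, J. Mach. Learn. Res. 24 (2023).
\bibitem{lupanov} O. B. Lupanov, On a method of circuit synthesis, Izv. VUZ Radiofizika 1, 120 (1958).
\bibitem{stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press (1970).
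\bibitem{nikolskii} S. M. Nikol'skii, \emph{Approximation of Functions of Several Variables and Imbedding Theorems}, Springer (1975).
\bibitem{suzuki} M. Suzuki, General theory of fractal path integrals with applications to many-body theories and statistical physics, J. Math. Phys. 32, 400 (1991).
\bibitem{warren} H. E. Warren, Lower bounds for approximation by nonlinear manifolds, Trans. Amer. Math. Soc. 133, 167 (1968).
\bibitem{wang} Y. Wang, L. Zhang, Z. Yu, X. Wang, Quantum phase processing and its applications in estimating phase and entropies, Phys. Rev. A 108, 062413 (2023).
\bibitem{cleve} R. Cleve, A. Ekert, C. Macchiavello, M. Mosca, Quantum algorithms revisited, Proc. R. Soc. Lond. A 454, 339 (1998).
\bibitem{shende} V. V. Shende, S. S. Bullock, I. L. Markov, Synthesis of quantum-logic circuits, IEEE Trans. Comput.-Aided Des. 25, 1000 (2006).
\bibitem{draper} T. G. Draper, Addition on a quantum computer, arXiv:quant-ph/0008033 (2000).
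\bibitem{harrow} A. W. Harrow, B. Recht, I. L. Chuang, Efficient discrete approximations of quantum gates, J. Math. Phys. 43, 4445 (2002).
\bibitem{devore} R. A. DeVore, R. Howard, C. Micchelli, Optimal nonlinear approximation, Manuscripta Math. 63, 469 (1989).
\end{thebibliography}

\end{document}
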